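\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}

\title[A distributional form of Baernstein's conjecture]
{A Distributional Form of Baernstein's Conjecture for Polynomials with Unimodular Zeros}
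\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30A10, 30C10; Secondary 30C85, 31B15, 60E15}
\keywords{Baernstein conjecture; integral means; scale mixtures; generalized polynomials; comb domains; moving planes; Lee--Yang polynomials}

\begin{abstract}
Let $p$ be a nonconstant polynomial whose zeros lie on the unit circle $\T$, and let $\zeta$ be uniformly distributed on $\T$. We prove that
\[
 |p(\zeta)|\overset{\mathrm{law}}{=}R\,|1+\zeta|
\]
for a positive random variable $R$ independent of $\zeta$, and we give the law of $R$ explicitly. The same holds when the zeros have arbitrary real multiplicities at least one. Thus $\norm p_r/\norm{1+z}_r=\norm R_r$, and Baernstein's quasi-norm monotonicity conjecture, recently proved by Zhang, becomes the power mean inequality for $R$. We obtain monotonicity on the maximal range $-1<r\le\infty$, all cases of equality, log-convexity of the ratio of moments, and a comparison in the convex order. No stronger degree-free description is possible: the laws of the form $R|1+\zeta|$ are exactly the weak limits of the laws of $|p(\zeta)|$.
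\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The mixture theorem and its consequences}

Throughout, $\D$ is the open unit disk, $\T$ is its boundary, and $m$ is the Haar probability measure on $\T$. For a function $f$ on $\T$ and real $r$, put
\[
 M_f(r)=\int_\T|f|^r\dd m,\qquad \norm f_r=M_f(r)^{1/r}\quad(r\ne0).
\]
Here $\norm f_r=0$ if $r<0$ and the integral diverges. As usual, $\norm f_0$ is the geometric mean of $|f|$ and $\norm f_\infty$ is its supremum. The constant $C_r:=\norm{1+z}_r=\norm{1+z^n}_r$ is positive exactly when $r>-1$.

In 2008 Baernstein conjectured (see \cite[Conjecture~2.2]{AM21}) that a nonconstant polynomial $p$ with all its zeros on $\T$ satisfies
\begin{equation}\label{eq:baernstein}
 \frac{\norm p_s}{C_s}\le\frac{\norm p_t}{C_t},\qquad 0\le s\le t\le\infty.
\end{equation}
This was proved by Zhang \cite[Theorem~1.1]{Zha26}. We show that \eqref{eq:baernstein} comes from an exact factorization of the whole distribution of $|p|$, and that the multiplicities need not be integers. Let $\G$ be the class of functions
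\begin{equation}\label{eq:class}
 f(z)=c\prod_{j=1}^n|z-\zeta_j|^{\kappa_j},\qquad z\in\T,
\end{equation}
where $n\ge1$, $c>0$, the points $\zeta_j\in\T$ are distinct, and the $\kappa_j\ge1$ are real. We call $f$ \emph{binomial} if $f(z)=c|z^n-\omega|$ with $|\omega|=1$.

\begin{thm}[Mixture theorem]\label{thm:main}
For every $f\in\G$ there is a unique probability measure $\rho_f$ on $(0,\infty)$ such that
\begin{equation}\label{eq:main}
 \int_\T\Phi(f)\dd m=\int_0^\infty\!\!\int_\T\Phi\bigl(R\,|1+\zeta|\bigr)\dd m(\zeta)\dd\rho_f(R)
\end{equation}
for all Borel functions $\Phi\ge0$. It is given by
\begin{equation}\label{eq:tail}
 \rho_f\bigl((\lambda,\infty)\bigr)=\int_{\{f>2\lambda\}}\frac{f}{\sqrt{f^2-4\lambda^2}}\dd m,\qquad\lambda>0,
\end{equation}
and it is a point mass if and only if $f$ is binomial.
\end{thm}

By a \emph{mixture} we mean the law of $R|1+\zeta|$, where $\zeta$ has law $m$ and $R\ge0$ is independent of $\zeta$. Theorem~\ref{thm:main} has a converse.

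\begin{thm}\label{thm:closure}
A probability measure on $[0,\infty)$ is a weak limit of distributions of $|p|$ under $m$, with $p$ a nonconstant polynomial whose zeros lie on $\T$, if and only if it is a mixture.
\end{thm}

So, up to weak limits, \eqref{eq:main} is the only restriction on the distribution of $|p|$ that holds in all degrees. The bound $\kappa_j\ge1$ is also sharp: one smaller exponent can already destroy \eqref{eq:baernstein}. Section~\ref{sec:applications} contains these facts and the following consequences of Theorem~\ref{thm:main}.
\begin{itemize}[leftmargin=*,itemsep=0.6ex]
\item Inequality \eqref{eq:baernstein} holds throughout $\G$ and for all $-1<s\le t\le\infty$. For $s<t$ it is strict unless $f$ is binomial or both sides vanish. The constant improves when every zero is multiple.
\item The ratio $M_f(r)/M_{1+z}(r)$ is log-convex. This gives sharp inequalities with three exponents, such as
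\[
 \norm p_2^2\,\norm p_6^6\ge\frac{10}{9}\norm p_4^8.
\]
\item The density $f^r/M_f(r)$ dominates $|1+z|^r/C_r^r$ in the convex order. The entropy inequalities of \cite{LZ26,Zha26} are the case of the convex function $x\log x$.
\item The modulus of a Lee--Yang polynomial in any number of variables is distributed on the torus as a mixture, and hence satisfies \eqref{eq:baernstein}.
\end{itemize}

\subsection{Relation to previous work}

The case $s=0$ of \eqref{eq:baernstein} belongs to the theory of composition inequalities of de Bruijn and Springer \cite{BS47} and Arestov \cite{Are82}. Agler and McCarthy \cite{AM21} showed that \eqref{eq:baernstein} implies an entropy inequality at $r=2$, which they had met in their work on the Krzy\.z conjecture. Lei and Zhang \cite{LZ26} proved that inequality together with its equality cases.

The closest result is Zhang's proof of \eqref{eq:baernstein} in \cite{Zha26}. It differentiates in the exponent and, for each fixed $r>0$, bounds the derivative from below by a positive weighted Dirichlet integral. Monotonicity of $\norm p_r/C_r$ is one necessary condition for these numbers to be the power means of a random variable; Theorem~\ref{thm:main} says that they are. Our argument fixes a level of $f$ instead of an exponent, and uses no result of \cite{LZ26,Zha26}.

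Several of our tools are classical. Products such as \eqref{eq:class} are the generalized nonnegative polynomials studied in \cite{BE95}. The conformal maps $\log P$ and $\arccos P$ attached to a real-rooted function $P$ are associated with MacLane, Vinberg, Marchenko and Ostrovskii; see the survey of Eremenko and Yuditskii \cite{EY12}. Section~\ref{sec:comb} imitates the passage from the first map to the second in a setting where the second is not available. The correspondence between potentials in a half-plane and axially symmetric potentials in $\R^4$ is part of Weinstein's theory \cite{Wei53}. The reflection in Section~\ref{sec:reflection} is the one underlying the moving plane method \cite{Ser71} and polarization \cite{BT76}. Lemma~\ref{lem:tanh} is a self-decomposability property of a law studied by Pitman and Yor \cite{PY03}; see also Jurek and Yor \cite{JY04}.

\subsection{Proof strategy}

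There are four steps.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*,itemsep=0.8ex]
\item \emph{Abel inversion.} It suffices to show that the right side of \eqref{eq:tail} is nonincreasing. This follows from one inequality for a logarithmic potential of the distribution of $f$ above the level $1$ (Section~\ref{sec:abel}).
\item \emph{Transplantation.} The distribution of $\log f$ is the Riesz mass of a subharmonic function vanishing on the teeth of a comb. We move the part of this mass in $\{x>0\}$ to a half-plane $\{v>0\}$ by the substitution $x=\log\cosh v$. The error is governed by two explicit kernels, which are concave in $v^2$ (Sections~\ref{sec:comb} and~\ref{sec:kernel}).
\item \emph{Reflection.} The Green potential of the transplanted mass, divided by $v$, is the Newtonian potential of a stack of three-dimensional balls in $\R^4$. By step (2) it decreases radially on each ball, and a reflection shows that it decreases radially everywhere (Section~\ref{sec:reflection}).
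\item \emph{Averaging.} The potential of step (1) is a positive average of slices of the potential of step (3) (Section~\ref{sec:completion}).
\end{enumerate}
When all $\kappa_j=1$, neither Lemma~\ref{lem:tanh} nor Sections~\ref{sec:auxiliary} and~\ref{sec:nonnegative} are needed.

\section{The Abel reduction}\label{sec:abel}

For $f\in\G$ and $\lambda,v>0$, define
\begin{equation}\label{eq:FA}
 F(\lambda):=\int_{\{f>\lambda\}}\frac{f}{\sqrt{f^2-\lambda^2}}\dd m,
 \qquad
 A(v):=\int_{\{f>1\}}\log\left|\frac{\sinh(\arcosh f+v)}{\sinh(\arcosh f-v)}\right|\dd m.
\end{equation}
This section reduces the existence of $\rho_f$ to a comparison of these two functions.

\begin{prop}\label{prop:abel}
Suppose that every $f\in\G$ satisfies
\begin{equation}\label{eq:target}
 A(v)\le2vF(1)<\infty,\qquad v>0.
\end{equation}
Then, for every $f\in\G$, formula \eqref{eq:tail} defines a probability measure on $(0,\infty)$, and this is the only one for which \eqref{eq:main} holds.
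\end{prop}

\begin{proof}
For distinct $t,v>0$, the substitution $x=\lambda^{-2}$ gives
\begin{align*}
 \int_1^{\cosh\min(t,v)}\frac{\cosh t}{\sqrt{\cosh^2t-\lambda^2}}\,
 \frac{\cosh v}{\sqrt{\cosh^2v-\lambda^2}}\frac{\dd\lambda}\lambda
 &=\int_{\cosh^{-2}\min(t,v)}^1\frac{\dd x}{2\sqrt{(x-\cosh^{-2}t)(x-\cosh^{-2}v)}}\\
 &=\frac12\log\left|\frac{\sinh(t+v)}{\sinh(t-v)}\right|.
\end{align*}
By Tonelli's theorem,
\[
 \frac{A(v)}{2v}=\int_1^{\cosh v}F(\lambda)\,\frac{\cosh v}{v\lambda\sqrt{\cosh^2v-\lambda^2}}\dd\lambda,
\]
and the weight multiplying $F$ has integral $1$. Apply \eqref{eq:target} to $f/\lambda_0$. It follows that $F$ is finite, and that every interval $(\lambda_0,\lambda_0\cosh v)$ contains a point where $F\le F(\lambda_0)$.

By Fatou's lemma, $F$ is lower semicontinuous. For $0<\lambda_1<\lambda_2$, the set of $\lambda\in[\lambda_1,\lambda_2]$ with $F(\lambda)\le F(\lambda_1)$ therefore has a largest element, and by the preceding paragraph this element is $\lambda_2$. Thus $F$ is nonincreasing, and so also right-continuous. Since $F(\lambda)=0$ for $\lambda\ge\norm f_\infty$, there is a positive measure $\rho_f$ on $(0,\infty)$ with $\rho_f((\lambda,\infty))=F(2\lambda)$.

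For $0<y<\tau$ we have
\[
 m\Bigl\{\frac\tau2|1+\zeta|>y\Bigr\}=\frac2\pi\int_y^{\tau}\frac{y}{\sqrt{\lambda^2-y^2}}\frac{\dd\lambda}\lambda,
 \qquad
 \frac2\pi\int_y^\tau\frac{\tau}{\sqrt{\tau^2-\lambda^2}}\,\frac{y}{\sqrt{\lambda^2-y^2}}\frac{\dd\lambda}\lambda=1,
\]
the second identity again by $x=\lambda^{-2}$. Two applications of Tonelli's theorem give
\[
 \int_0^\infty m\{R|1+\zeta|>y\}\dd\rho_f(R)
 =\frac2\pi\int_y^\infty F(\lambda)\frac{y}{\sqrt{\lambda^2-y^2}}\frac{\dd\lambda}\lambda
 =m\{f>y\}.
\]
Letting $y\downarrow0$ shows that $\rho_f$ has mass $1$, and \eqref{eq:main} follows. Finally,
\[
 \int_\T|1+\zeta|^{i\tau}\dd m=\frac{\Gamma(1+i\tau)}{\Gamma(1+i\tau/2)^2}\ne0,\qquad\tau\in\R.
\]
Hence \eqref{eq:main} determines the characteristic function of $\log R$, which proves uniqueness.
\end{proof}

\section{From the comb to a half-plane}\label{sec:comb}

Fix $f$ as in \eqref{eq:class} and put $N=\kappa_1+\dots+\kappa_n$. Relabel the zeros so that the real zeros of $f(\e^{i\theta})$ form an increasing sequence $(\theta_j)_{j\in\Z}$ with $\zeta_j=\e^{i\theta_j}$, $\theta_{j+n}=\theta_j+2\pi$ and $\kappa_{j+n}=\kappa_j$.

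\subsection{The comb}

On $I_j=(\theta_j,\theta_{j+1})$ we have
\begin{equation}\label{eq:concave}
 \frac{\mathrm d^2}{\mathrm d\theta^2}\log f(\e^{i\theta})=-\sum_{k=1}^n\frac{\kappa_k}{|\e^{i\theta}-\zeta_k|^2}<0.
\end{equation}
So $\log f$ has a single, nondegenerate maximum on $I_j$; call its value $h_j$. Let $\phi_j(x)\dd x$ be the image of Lebesgue measure on $I_j$ under $\log f$. Then $\phi_j=0$ on $(h_j,\infty)$, and $\phi_j(x)\sqrt{h_j-x}$ extends continuously to $(-\infty,h_j]$.

\begin{lem}\label{lem:comb}
There are real numbers $u_j$ with $u_j-u_{j-1}=\pi\kappa_j$, and a continuous function $Y(x,u)$ on $\R^2$ with $0\le Y\le C(1+|x|)$, such that
\begin{equation}\label{eq:DeltaY}
 \Delta Y=\sum_{j\in\Z}\phi_j(x)\dd x\otimes\delta_{u_j}.
\end{equation}
The function $Y_j(x):=Y(x,u_j)$ vanishes for $x\le h_j$, and
\begin{equation}\label{eq:Yj}
 0<Y_j'(x)\le C\bigl(1+(x-h_j)^{-1/2}\bigr),\qquad x>h_j.
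\end{equation}
\end{lem}

\begin{proof}
For $\Ima\theta>0$, let
\begin{equation}\label{eq:W}
 W(\theta)=\log c-\frac{iN\theta}2+\sum_{j=1}^n\kappa_j\Log\bigl(1-\e^{i(\theta-\theta_j)}\bigr),
 \qquad
 W'(\theta)=\sum_{j=1}^n\frac{\kappa_j}2\cot\frac{\theta-\theta_j}2.
\end{equation}
Since $\Ima W'<0$ on a convex domain, $W$ is univalent. It continues analytically across $I_j$, where it equals $\log f(\e^{i\theta})-iu_j$ for constants $u_j$ with $u_j-u_{j-1}=\pi\kappa_j$. Also $W\to\infty$ as $\theta\to\theta_j$ or $\theta\to\infty$. The boundary of the image is therefore the union of the teeth $\{x-iu_j:x\le h_j\}$. Their complement $\Omega$ is connected, so it is the image.

Put $Y(x,u)=\Ima W^{-1}(x-iu)$ on $\Omega$ and $Y=0$ on the teeth. This function is continuous, and on $\Omega$ it is harmonic with $\partial_xY=\Ima(1/W')>0$. As $\Ima\theta\to\infty$, we have $\Rea W=\frac N2\Ima\theta+O(1)$ and $W'\to-iN/2$. By \eqref{eq:concave}, $|\nabla Y|=O(\delta^{-1/2})$ at distance $\delta$ from a tip. This gives the stated bounds and shows that the tips carry no mass. At any other point of the $j$th tooth, the two normal derivatives of $Y$ are the values of $1/|W'|$ at the two preimages in $I_j$. Their sum is $\phi_j$, so Green's formula gives \eqref{eq:DeltaY}.
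\end{proof}

\subsection{The two kernels}

For $y\in\R$, put $t(y)=\arcosh\e^{\max(y,0)}$. For $v>0$, the conditions $v>t(y)$ and $\log\cosh v>y$ are equivalent. For $0<a\le1$, define
\begin{equation}\label{eq:kernels}
 K^\pm_{a,y}(v):=\pm\log\frac{1\pm\e^{-ay}\cosh^av}{1\pm\cosh(av)/\cosh(at(y))},\qquad v>0.
\end{equation}
With the lower sign, the quotient is positive and has a removable singularity at $v=t(y)$ when $y>0$. The following fact about these kernels does not involve $f$; we prove it in Section~\ref{sec:kernel}.

\begin{thm}\label{thm:kernel}
For $0<a\le1$ and $y\in\R$, both functions $s\mapsto K^\pm_{a,y}(\sqrt s)$ are nondecreasing and concave on $(0,\infty)$.
\end{thm}

\subsection{Transplantation}

Let $\Pi=\{(v,u):v>0\}$ and $t_j=t(h_j)$, and set
\begin{equation}\label{eq:psi}
 \psi_j(v):=\frac{\tanh v}{v}\,\phi_j(\log\cosh v),\qquad v>0.
\end{equation}
Thus $v\psi_j(v)\dd v$ is the image of Lebesgue measure on $I_j\cap\{f>1\}$ under $\arcosh f$. If $h_j\le0$, then $\psi_j=0$. Otherwise $\psi_j$ vanishes for $v>t_j$ and is $O((t_j-v)^{-1/2})$ on $(0,t_j)$; in particular it is bounded near $0$.

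\begin{prop}\label{prop:transplant}
There are a continuous function $\widetilde Y\ge0$ on $\Pi$ and nonincreasing functions $\chi_j\ge0$ on $(0,\infty)$ such that $\widetilde Y(v,u_j)=0$ for $0<v\le t_j$ and
\begin{equation}\label{eq:DeltaYt}
 \Delta\widetilde Y=\sum_{j\in\Z}v\bigl(\psi_j(v)-\chi_j(v)\bigr)\dd v\otimes\delta_{u_j}\quad\text{in }\Pi.
\end{equation}
\end{prop}

\begin{proof}
Fix $j$ and let $a=1/\kappa_j$. For $u_{j-1}<u<u_j$ and $v>0$, put $w=x+i(u-u_{j-1})$ and $k=v+i(u-u_{j-1})$. Both $\e^{aw}$ and $\cosh ak$ lie in the upper half-plane. Define the holomorphic functions
\begin{align*}
 \Psi_j&=\frac1\pi\int_\R\Log\bigl(1+\e^{a(w-y)}\bigr)\dd Y_j(y)
        -\frac1\pi\int_\R\Log\bigl(1-\e^{a(w-y)}\bigr)\dd Y_{j-1}(y),\\
 \widetilde\Psi_j&=\frac1\pi\int_\R\Log\Bigl(1+\frac{\cosh ak}{\cosh at(y)}\Bigr)\dd Y_j(y)
        -\frac1\pi\int_\R\Log\Bigl(1-\frac{\cosh ak}{\cosh at(y)}\Bigr)\dd Y_{j-1}(y).
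\end{align*}
The integrands decay exponentially as $y\to+\infty$ and have only logarithmic singularities. By Lemma~\ref{lem:comb}, the densities $Y_l'$ vanish near $-\infty$, are bounded near $+\infty$, and lie in $L^{3/2}_{\mathrm{loc}}$. So the integrals converge, and by H\"older's inequality they extend continuously to the sides $u=u_{j-1}$ and $u=u_j$.

On these sides, each logarithm has imaginary part $0$ or $\pm\pi$. We find that $\Ima\Psi_j$ has boundary values $Y_{j-1}(x)$ and $Y_j(x)$. It grows at most linearly, so $\Ima\Psi_j=Y$ in the strip by the Phragm\'en--Lindel\"of principle. Likewise $\Ima\widetilde\Psi_j$ is nonnegative, with boundary values $Y_{j-1}(\log\cosh v)$ and $Y_j(\log\cosh v)$. The functions $\Ima\widetilde\Psi_j$ therefore fit together into a continuous function $\widetilde Y\ge0$ on $\Pi$, which vanishes where required.

Let $J_j(x)$ be the value of $\Rea\Psi_{j+1}-\Rea\Psi_j$ on the line $u=u_j$, and define $\widetilde J_j(v)$ in the same way. The Cauchy--Riemann equations give, in the sense of distributions,
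\[
 \Delta Y=\sum_jJ_j'\otimes\delta_{u_j},\qquad
 \Delta\widetilde Y=\sum_j\widetilde J_j'\otimes\delta_{u_j}.
\]
In particular $J_j'=\phi_j$, so the derivative of $J_j(\log\cosh v)$ is $v\psi_j(v)$. Put $E_j(v)=J_j(\log\cosh v)-\widetilde J_j(v)$. Taking real parts in the definitions of $\Psi$ and $\widetilde\Psi$, we obtain
\[
 \pi E_j(v)=\sum_{(a,l)}\left(\int_\R K^+_{a,y}(v)\dd Y_l(y)+\int_\R K^-_{a,y}(v)\dd Y_j(y)\right),
\]
where $(a,l)$ runs over the two pairs $(1/\kappa_j,j-1)$ and $(1/\kappa_{j+1},j+1)$. The measures $\mathrm dY_l$ are positive, and $a\le1$ because all exponents are at least $1$. By Theorem~\ref{thm:kernel}, $E_j(\sqrt s)$ is nondecreasing and concave. Hence $E_j'(v)=v\chi_j(v)$ with $\chi_j\ge0$ nonincreasing, which is \eqref{eq:DeltaYt}.
\end{proof}

\section{Radial monotonicity in four dimensions}\label{sec:reflection}

Call a nonnegative function on $\R^3$ \emph{radially decreasing} if it is a nonincreasing function of $|\xi|$. The convolution of two such functions is again radially decreasing. Indeed, by the layer-cake formula it is enough to consider the indicator functions of two balls, for which the claim is clear.

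The Green function of $\Pi$, normalized by $-\Delta G=\delta$, is
\[
 G(v,u;t,u')=\frac1{4\pi}\log\frac{(u-u')^2+(v+t)^2}{(u-u')^2+(v-t)^2}.
\]
For a Borel function $\psi\ge0$ on $(0,\infty)$, let
\[
 \mathcal N\psi(\xi,u):=\frac1{4\pi^2}\int_{\R^3}\frac{\psi(|\eta|)}{u^2+|\xi-\eta|^2}\dd\eta,
 \qquad(\xi,u)\in\R^3\times\R.
\]
This is the Newtonian potential in $\R^4$ of a radial mass on the hyperplane $u=0$. Integration over the spheres $|\eta|=t$ gives
\begin{equation}\label{eq:lift}
 \mathcal N\psi(\xi,u-u')=\frac1v\int_0^\infty G(v,u;t,u')\,t\psi(t)\dd t,\qquad v=|\xi|>0.
\end{equation}

With $\psi_j$ from \eqref{eq:psi}, define
\begin{equation}\label{eq:U}
 U(\xi,u):=\sum_{j\in\Z}\mathcal N\psi_j(\xi,u-u_j),\qquad
 \Sigma:=\bigcup_{j:\,h_j>0}\{(\xi,u_j):|\xi|\le t_j\}.
\end{equation}
Each term is continuous on $\R^4$. Away from $\xi=0$, this follows from \eqref{eq:lift} and $\psi_j\in L^{3/2}$. Near $\xi=0$, it follows from the boundedness of $\psi_j$ near $0$ and the local integrability of $|\eta|^{-2}$ in $\R^3$. The terms are $O(j^{-2})$ locally uniformly as $|j|\to\infty$. Hence $U$ is continuous and superharmonic on $\R^4$, and harmonic off the closed set $\Sigma$. It has period $\pi N$ in $u$, and $U=O(1/|\xi|)$ uniformly in $u$ as $|\xi|\to\infty$.

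\begin{prop}\label{prop:radial}
For every $u\in\R$, the function $U(\cdot,u)$ is radially decreasing.
\end{prop}

\begin{proof}
We first prove monotonicity on $\Sigma$. By \eqref{eq:lift}, $vU$ is the Green potential in $\Pi$ of the measure $\sum_jv\psi_j(v)\dd v\otimes\delta_{u_j}$. By Proposition~\ref{prop:transplant}, the continuous function $H=\widetilde Y+vU\ge0$ is then superharmonic in $\Pi$, with Riesz measure $\sum_jv\chi_j(v)\dd v\otimes\delta_{u_j}$. A nonnegative superharmonic function in $\Pi$ is the sum of the Green potential of its Riesz measure, a function $bv$ with $b\ge0$, and the Poisson integral of a positive measure on the boundary \cite[Chapters~1 and~4]{AG01}. Dividing this representation by $v=|\xi|$ gives, for some positive measure $\nu$,
\[
 \frac{H(v,u)}v=\sum_{j\in\Z}\mathcal N\chi_j(\xi,u-u_j)+b+\int_\R\frac{\dd\nu(u')}{v^2+(u-u')^2}.
\]
Each $\mathcal N\chi_j(\cdot,u-u_j)$ is a convolution of radially decreasing functions. So $H/v$ is nonincreasing in $v$. On $\Sigma$ we have $\widetilde Y=0$, and hence $U=H/v$. Thus $U$ is a nonincreasing function of $|\xi|$ on each ball of $\Sigma$, the center being included by continuity.

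Now fix $\ell>0$, write $\xi^*=(2\ell-\xi_1,\xi_2,\xi_3)$, and consider
\[
 D(\xi,u)=U(\xi,u)-U(\xi^*,u)\qquad\text{on the half-space }\xi_1\le\ell.
\]
There $|\xi|\le|\xi^*|$. If $(\xi^*,u)\in\Sigma$, then $(\xi,u)$ lies in the same ball, and $D(\xi,u)\ge0$. Consequently $D$ is superharmonic near every point where it is negative. Moreover, $D$ is continuous, periodic in $u$, zero for $\xi_1=\ell$, and tends to zero uniformly as $|\xi|\to\infty$. If $D$ took a negative value, it would attain a negative minimum. By the minimum principle, the set of minimum points would be open as well as closed, contradicting $D=0$ on $\xi_1=\ell$. Hence $D\ge0$.

Given $0\le v_1<v_2$, take $\ell=(v_1+v_2)/2$ and $\xi=(v_1,0,0)$. Then $\xi^*=(v_2,0,0)$, and the proposition follows.
\end{proof}

\section{Kernel concavity}\label{sec:kernel}

This section proves Theorem~\ref{thm:kernel}; its notation is local. We use Bernstein's theorem that the completely monotone functions on $(0,\infty)$ are the Laplace transforms of positive measures on $[0,\infty)$. Such functions are log-convex, and their class is closed under products, positive combinations and pointwise limits; see \cite{SSV12}.

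\subsection{Reduction to \texorpdfstring{$y\ge0$ and $a<1$}{y>=0 and a<1}}

Let $y<0$ and $x=\log\cosh v$. Then
\[
 \frac{\partial}{\partial x}\bigl(K^\pm_{a,y}-K^\pm_{a,0}\bigr)
 =\frac a{\e^{ax}\pm1}-\frac a{\e^{a(x-y)}\pm1}.
\]
The right side is positive and decreasing for $x>0$, since $1/(\e^\tau\pm1)$ is decreasing and convex for $\tau>0$. Also $\log\cosh\sqrt s$ is increasing and concave, by the product formula for $\cosh$. So the case $y<0$ follows from the case $y=0$. If $y\ge0$ and $a=1$, both kernels vanish. From now on, $y\ge0$ and $0<a<1$.

\subsection{Two auxiliary functions}\label{sec:auxiliary}

For $s\ge0$, put
\[
 g(s)=\cosh(a\sqrt s),\qquad q(s)=g(s)-2^{a-1}\cosh^a\sqrt s.
\]
Primes denote derivatives in $s$. The power series of $g$ gives $g\ge1$ and $g',g''>0$. The product formulas for $\cosh$ and $\sinh$ show that $g$ and $g'$ are log-concave.

\begin{lem}\label{lem:q}
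The function $q$ is completely monotone, $0<q\le1/2$, and
\begin{equation}\label{eq:third}
 -\frac{q'}{q}\ge\frac{g'}{3g}.
\end{equation}
\end{lem}

\begin{proof}
Regard $q$ as an even function of $v$, where $s=v^2$. From
$2q=\e^{-av}-\e^{av}((1+\e^{-2v})^a-1)$ we see that $q\to0$ as $v\to\infty$. Differentiation gives
\[
 (a^2-\partial_v^2)\,q=w:=2^{a-1}a(1-a)\cosh^{a-2}v.
\]
This equation has only one bounded solution on $\R$, so $q=\int_0^\infty\e^{-a^2\tau}\e^{\tau\partial_v^2}w\dd\tau$. By the product formula, $\cosh^{a-2}\sqrt s$ is completely monotone. In other words, $w$ is a positive superposition of Gaussians $\e^{-\lambda v^2}$. The heat semigroup sends each of them to a positive multiple of another. Thus $q$ is positive and completely monotone in $s$, and $q\le q(0)=1-2^{a-1}\le1/2$.

For \eqref{eq:third}, put $b=1-a$ and compute
\[
 \chi(v):=\frac{\partial_v(q/g)}{\partial_v(g^{-4/3})}
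 =3\cdot2^{a-3}\cdot\frac{\tanh bv}{v}\cdot\frac{\cosh bv}{\cosh^bv}\cdot\frac{v\cosh^{1/3}(av)}{\sinh av}.
\]
The last three factors are positive and decreasing for $v>0$. For the first, $\tanh$ is concave. For the second, the logarithmic derivative is $b(\tanh bv-\tanh v)<0$. For the third, $\sinh\tau\cosh^{-1/3}\tau$ vanishes at $0$ and has second derivative $\frac49\sinh^3\tau\cosh^{-7/3}\tau>0$. Since $q/g$ and $g^{-4/3}$ vanish at infinity, integration from $v$ to $\infty$ gives $q/g\le\chi(v)g^{-4/3}$. Therefore
\[
 \partial_v\Bigl(\frac qg\Bigr)=-\frac43\,\frac{\partial_vg}{g}\,\chi g^{-4/3}
 \le-\frac43\,\frac{\partial_vg}g\cdot\frac qg,
\]
which is \eqref{eq:third}.
\end{proof}

\subsection{The kernels for \texorpdfstring{$y\ge0$}{y>=0}}\label{sec:nonnegative}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $s_0=t(y)^2$, $g_0=g(s_0)$ and $q_0=q(s_0)$. Since $\e^y=\cosh t(y)$, up to additive constants we have
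\[
 K^+_{a,y}(\sqrt s)=\log(1-P),\quad P=\frac{q+q_0}{g+g_0};
 \qquad
 K^-_{a,y}(\sqrt s)=-\log(1+Q),\quad Q=\frac{q_0-q}{g-g_0}.
\]
Both are bounded as $s\to\infty$, so they are nondecreasing once they are known to be concave.

\smallskip\noindent\emph{The kernel $K^+$.}
It suffices to show that $P$ is convex. Put $\gamma=g'/g$ and $\vartheta=g/(g+g_0)$. Log-concavity of $g$ and Lemma~\ref{lem:q} give
\[
 g''\le\gamma^2g,\qquad -q'\ge\frac{\gamma q}3,\qquad q''\ge\frac{q'^2}{q}\ge\frac{\gamma^2q}9.
\]
Hence
\begin{align*}
 (g+g_0)^2P''&=q''(g+g_0)-2q'g'+(q+q_0)\Bigl(\frac{2g'^2}{g+g_0}-g''\Bigr)\\
 &\ge\gamma^2g\left[q\Bigl(\frac1{9\vartheta}+\frac23\Bigr)+(q+q_0)(2\vartheta-1)\right].
\end{align*}
If $\vartheta\ge1/2$, the bracket is positive. Otherwise $s<s_0$, so $q_0\le q$, and the bracket is at least $q(6\vartheta-1)^2/(9\vartheta)\ge0$.

\smallskip\noindent\emph{The kernel $K^-$.}
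By continuity we may assume $\delta:=s_0-s\ne0$. Write $\Lambda=g_0-g$ and factor
\[
 Q=\alpha\beta,\qquad
 \alpha=\frac{q-q_0}{\delta}=-\int_0^1q'\bigl((1-\lambda)s_0+\lambda s\bigr)\dd\lambda,
 \qquad\beta=\frac\delta\Lambda.
\]
Both factors are positive. The first is completely monotone, so $\alpha\alpha''\ge\alpha'^2$. For the second,
\[
 \beta''=\frac{2g'\delta}{\Lambda^2}\,B,\qquad B=\frac{g'}\Lambda-\frac1\delta+\frac{g''}{2g'}.
\]
For fixed $s$, we have $B\to0$ as $s_0\to s$, and
\[
 \frac{\partial B}{\partial s_0}=\frac1{\delta^2}-\frac{g'(s)g'(s_0)}{\Lambda^2}\ge0.
\]
Indeed, $\Lambda/\delta$ is the mean of the log-concave function $g'$ between $s$ and $s_0$, so it is at least $\sqrt{g'(s)g'(s_0)}$. Thus $\delta B\ge0$, and $\beta''\ge0$.

Next we bound the first derivatives. Log-concavity of $g$ gives $\delta g'\ge g\log(g_0/g)$, and log-convexity of $q$ gives $\delta q'\le q\log(q_0/q)$. By Taylor's formula for $X\log X$, any $X,X_0>0$ satisfy
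\[
 X_0-X-X\log\frac{X_0}X=\frac{(X_0-X)^2}{2X_1}
\]
for some $X_1$ between them. Since $g$ is convex, $g\ge1$ and $q\le1/2$, it follows that
\[
 0\le-\beta'=\frac{g_0-g-\delta g'}{(g_0-g)^2}\le\frac12,
 \qquad
 -\frac{\alpha'}{\alpha^2}=\frac{q_0-q-\delta q'}{(q_0-q)^2}\ge1.
\]

Now $Q''\ge\alpha'^2\beta/\alpha+2\alpha'\beta'$. This implies both $Q''\ge2\alpha'\beta'$ and $QQ''\ge Q'^2-\alpha^2\beta'^2$. Adding the two,
\[
 (1+Q)Q''-Q'^2\ge|\beta'|\bigl(2|\alpha'|-\alpha^2|\beta'|\bigr)\ge0.
\]
So $\log(1+Q)$ is convex, as required.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

The hyperplanes in \eqref{eq:U} have spacings $\pi\kappa_j$, whereas the kernel in \eqref{eq:FA} corresponds to the spacing $\pi$. The next lemma lets us pass from the former to the latter.

\begin{lem}\label{lem:tanh}
For each $\kappa\ge1$ there is a finite positive measure $\sigma_\kappa$ on $[0,\infty)$ such that
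\[
 \Theta(s):=\frac{\tanh(\pi\kappa\sqrt s/2)}{\tanh(\pi\sqrt s/2)}=\int_{[0,\infty)}\e^{-s\tau}\dd\sigma_\kappa(\tau),\qquad s>0.
\]
\end{lem}

\begin{proof}
Let $T(\tau)=\sum_{k\ge1}(-1)^{k-1}\e^{-k^2\tau}$. Gauss's identity $1-2T(\tau)=\prod_{k\ge1}\tanh(k\tau/2)$ shows that $T$ decreases. By the product formula for $\tanh$,
\[
 -\frac{\Theta'(s)}{\Theta(s)}
 =\sum_{k\ge1}(-1)^{k-1}\Bigl(\frac1{s+k^2/\kappa^2}-\frac1{s+k^2}\Bigr)
 =\int_0^\infty\e^{-s\tau}\bigl(T(\tau/\kappa^2)-T(\tau)\bigr)\dd\tau.
\]
This is completely monotone. By Leibniz's rule and induction, so is $\Theta$. Bernstein's theorem gives $\sigma_\kappa$, whose mass is $\Theta(0+)=\kappa$.
\end{proof}

\begin{prop}\label{prop:target}
Every $f\in\G$ satisfies \eqref{eq:target}.
\end{prop}

\begin{proof}
Put $\psi=\psi_1+\dots+\psi_n$, so that $t\psi(t)\dd t/(2\pi)$ is the image of $m|_{\{f>1\}}$ under $\arcosh f$. Define
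\[
 V(\xi)=\sum_{k\in\Z}\mathcal N\psi(\xi,k\pi).
\]
This function is bounded and continuous for the same reasons as $U$. We have
\[
 \sum_{k\in\Z}G(v,k\pi;t,0)=\frac1{2\pi}\log\left|\frac{\sinh(t+v)}{\sinh(t-v)}\right|,
 \qquad
 \sum_{k\in\Z}\frac t{k^2\pi^2+t^2}=\coth t.
\]
Together with \eqref{eq:lift} and the definition of $\mathcal N$, these identities give
\[
 V(\xi)=\frac{A(|\xi|)}{|\xi|}\quad(\xi\ne0),\qquad
 V(0)=\frac1\pi\int_0^\infty t\psi(t)\coth t\dd t=2F(1).
\]
So $F(1)<\infty$, and it remains to show that $V$ is radially decreasing.

Write $U_j=U(\cdot,u_j)$. Take Fourier transforms of tempered distributions on $\R^3$, and let $\varrho$ be the modulus of the dual variable. The transform of $(4\pi^2)^{-1}(u^2+|\xi|^2)^{-1}$ is $\e^{-|u|\varrho}/(2\varrho)$. Regarding $\psi_l$ and $\psi$ as radial functions in $L^1(\R^3)$, we obtain
\[
 \widehat U_j=\frac1{2\varrho}\sum_{l\in\Z}\e^{-|u_j-u_l|\varrho}\,\widehat\psi_l,
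 \qquad
 \widehat V=\frac{\coth(\pi\varrho/2)}{2\varrho}\,\widehat\psi.
\]
The series are dominated by a multiple of $\varrho^{-1}+\varrho^{-2}$, which is locally integrable in $\R^3$. No $u_l$ lies strictly between $u_{j-1}$ and $u_j$. Hence, for each $l$,
\[
 \sum_{j\in\Z}\tanh\frac{\pi\kappa_j\varrho}2\,\bigl(\e^{-|u_{j-1}-u_l|\varrho}+\e^{-|u_j-u_l|\varrho}\bigr)
 =\sum_{j\in\Z}\bigl|\e^{-|u_{j-1}-u_l|\varrho}-\e^{-|u_j-u_l|\varrho}\bigr|=2.
\]
The summands and $\widehat\psi_l$ are invariant under $(j,l)\mapsto(j+n,l+n)$. We may therefore exchange the ranges of $j$ and $l$, and find
\[
 \sum_{j=1}^n\tanh\frac{\pi\kappa_j\varrho}2\,\bigl(\widehat U_{j-1}+\widehat U_j\bigr)
 =\frac{\widehat\psi}\varrho=2\tanh\frac{\pi\varrho}2\;\widehat V.
\]
By Lemma~\ref{lem:tanh} with $s=\varrho^2$, this means that
\[
 V=\frac12\sum_{j=1}^n\int_{[0,\infty)}\e^{\tau\Delta}(U_{j-1}+U_j)\dd\sigma_{\kappa_j}(\tau),
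\]
where $\e^{\tau\Delta}$ is the heat semigroup on $\R^3$. Both sides are continuous, so the identity holds pointwise. Each $U_j$ is radially decreasing by Proposition~\ref{prop:radial}, and convolution with a Gaussian preserves this property. Hence $V$ is radially decreasing.
\end{proof}

Propositions~\ref{prop:abel} and~\ref{prop:target} provide the measure $\rho_f$. To decide when it is a point mass, we identify its atoms.

\begin{lem}\label{lem:atoms}
Let $w_j$ be the point of the arc $\{\e^{i\theta}:\theta\in I_j\}$ where $f$ is largest. The atomic part of $\rho_f$ is
\[
 \sum_{j=1}^n\frac1{2\sqrt{b_j}}\,\delta_{f(w_j)/2},\qquad b_j=\sum_{k=1}^n\frac{\kappa_k}{|w_j-\zeta_k|^2}.
\]
\end{lem}

\begin{proof}
We have $F=F_1+\dots+F_n$, where $F_j(\lambda)=0$ for $\lambda\ge\e^{h_j}=f(w_j)$, and
\[
 F_j(\lambda)=\frac1{2\pi}\int_{\log\lambda}^{h_j}\frac{\phi_j(x)\dd x}{\sqrt{1-\lambda^2\e^{-2x}}},\qquad0<\lambda<\e^{h_j}.
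\]
By \eqref{eq:concave}, $\phi_j(x)\sqrt{h_j-x}\to\sqrt{2/b_j}$ as $x\uparrow h_j$. Rescale the interval of integration to $[0,1]$. Dominated convergence shows that $F_j$ is continuous on $(0,\e^{h_j})$, and that its limit at the right endpoint is
\[
 \frac1{2\pi\sqrt{b_j}}\int_0^1\frac{\dd\tau}{\sqrt{\tau(1-\tau)}}=\frac1{2\sqrt{b_j}}.
\]
The lemma now follows from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the last assertion remains. If $f=c|z^n-\omega|$, then $f$ is distributed as $c|1+\zeta|$, and $\rho_f=\delta_c$ by uniqueness.

Conversely, suppose that $\rho_f$ is a point mass. By \eqref{eq:main}, $M_f(r)<\infty$ for every $r>-1$, so all $\kappa_j=1$. By Lemma~\ref{lem:atoms}, all $h_j$ are equal. The image $\Omega$ of the map \eqref{eq:W} is then invariant under translation by $-i\pi$. Thus $\theta\mapsto W^{-1}(W(\theta)-i\pi)$ is an automorphism of the upper half-plane whose $n$th iterate is $\theta\mapsto\theta+2\pi$. It commutes with that translation, so it fixes $\infty$, and it must be $\theta\mapsto\theta+2\pi/n$. Hence $f$ is invariant under rotation by $2\pi/n$. As it has exactly $n$ zeros, all simple, it is binomial.
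\end{proof}

\section{Consequences and optimality}\label{sec:applications}

For $f$ as in \eqref{eq:class}, let $\kappa_-=\min_j\kappa_j$ and $\kappa_+=\max_j\kappa_j$. Then $\norm f_r>0$ exactly when $r>-1/\kappa_+$.

\subsection{Monotonicity, equality and log-convexity}

\begin{cor}\label{cor:means}
Let $f\in\G$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,itemsep=0.6ex]
\item The function $r\mapsto\norm f_r/C_r$ is nondecreasing on $(-1,\infty]$. It is constant if $f$ is binomial. Otherwise it is strictly increasing on $(-1/\kappa_+,\infty]$.
\item The function $r\mapsto\log\bigl(M_f(r)/M_{1+z}(r)\bigr)$ is convex on $(-1/\kappa_+,\infty)$, strictly so unless $f$ is binomial. All Hankel matrices of the sequence $M_f(2k)/\binom{2k}k$, $k\ge0$, are positive semidefinite.
\item For $-1/\kappa_-<s\le t\le\infty$,
\[
 \norm f_t\ge\Bigl(\frac{C_{\kappa_-t}}{C_{\kappa_-s}}\Bigr)^{\kappa_-}\norm f_s,
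\]
with equality for $f=|1+z^n|^{\kappa_-}$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:main},
\begin{equation}\label{eq:moments}
 \frac{M_f(r)}{M_{1+z}(r)}=\int_0^\infty R^r\dd\rho_f(R),\qquad
 \frac{\norm f_r}{C_r}=\norm R_{L^r(\rho_f)},\qquad r>-1,
\end{equation}
and the second identity also holds for $r=0$ and $r=\infty$. Part (i) is the power mean inequality for $\rho_f$, which is strict unless $\rho_f$ is a point mass. The convexity in (ii) is H\"older's inequality, with the same equality case. Since $M_{1+z}(2k)=\binom{2k}k$, the sequence in (ii) consists of the moments of $R^2$. For (iii), apply (i) to $f^{1/\kappa_-}\in\G$.
\end{proof}

The inequality with constant $10/9$ in the introduction is (ii) at $r=2,4,6$. If $\kappa_->1$ and $s<t$, the constant in (iii) exceeds $C_t/C_s$, by (i) applied to $|1+z|^{\kappa_-}$.

For simple zeros, the monotone function in (i) has an explicit limit at $r=-1$.

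\begin{cor}
Let $p$ be a polynomial of degree $n\ge1$ with simple zeros $\zeta_1,\dots,\zeta_n\in\T$. Then
\[
 \sum_{j=1}^n\frac1{|p'(\zeta_j)|}\ge\frac{C_r}{\norm p_r},\qquad-1<r\le\infty,
\]
with equality if and only if $|p|$ is binomial.
\end{cor}

\begin{proof}
As $r\downarrow-1$, only the zeros contribute to the limits
\[
 (1+r)M_p(r)\to\frac1\pi\sum_{j=1}^n\frac1{|p'(\zeta_j)|},\qquad(1+r)M_{1+z}(r)\to\frac1\pi.
\]
By \eqref{eq:moments}, the sum in the statement equals $\int R^{-1}\dd\rho_{|p|}$. Compare the power means of orders $-1$ and $r$.
\end{proof}

The strongest cases here are those with $r<0$. For $r=1$ and $r=\infty$, compare Tao \cite[Theorem~1.13]{Tao26}.

\subsection{The convex order}

\begin{cor}
Let $f\in\G$, let $-1/\kappa_+<r<\infty$ with $r\ne0$, and let $\Phi:[0,\infty)\to\R$ be convex. Then
\[
 \int_\T\Phi\Bigl(\frac{f^r}{M_f(r)}\Bigr)\dd m\ge\int_\T\Phi\Bigl(\frac{|1+\zeta|^r}{C_r^r}\Bigr)\dd m(\zeta).
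\]
If $\Phi$ is strictly convex and the right side is finite, equality holds only for binomial $f$.
\end{cor}

\begin{proof}
The arguments of $\Phi$ on both sides have mean $1$, so after subtracting an affine function we may assume $\Phi\ge0$. By \eqref{eq:main} and \eqref{eq:moments}, $f^r/M_f(r)$ is distributed as $X|1+\zeta|^r/C_r^r$, where $X=R^r/\int R^r\dd\rho_f$ has mean $1$ and is independent of $\zeta$. Apply Jensen's inequality in $X$ for each $\zeta\ne-1$. For strictly convex $\Phi$, it is strict unless $X$ is constant.
\end{proof}

For polynomials, the choice $\Phi(x)=x\log x$ with $r>0$ is the entropy comparison of \cite{Zha26}, now with its equality cases. At $r=2$ it is the theorem of Lei and Zhang \cite{LZ26}.

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Suppose that the laws of $R_k|1+\zeta|$ converge weakly. The event $|1+\zeta|\ge1$ has positive probability and is independent of $R_k$, so the laws of $R_k$ are tight. Passing to a subsequence shows that the limit is a mixture. With Theorem~\ref{thm:main}, this proves necessity.

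For the converse, every probability measure on $[0,\infty)$ is a weak limit of distributions of strictly positive continuous functions on $\T$. By the Weierstrass and Fej\'er--Riesz theorems, such a function is a uniform limit of moduli $|q|$ of polynomials with no zeros in $\overline\D$. It is therefore enough to treat the case where $R$ is distributed as such a modulus. Put $q^*(z)=z^{\deg q}\,\overline{q(1/\bar z)}$ and
\[
 p_k=q+z^kq^*=q\,(1+z^kq^*/q),\qquad k\ge1.
\]
We have $|z^kq^*|<|q|$ in $\D$ and $|z^kq^*|>|q|$ outside $\overline\D$, so all zeros of $p_k$ lie on $\T$. As $k\to\infty$, the law of $(z,z^k)$ tends to $m\times m$. Since $|q^*/q|=1$ on $\T$, the law of $|p_k|$ tends to that of $|q(z)|\,|1+\zeta|$ with $z$ and $\zeta$ independent.
\end{proof}

To see that the bound on the exponents is needed, take $f(z)=|1+z|\,|1-z|^\kappa$ with $0<\kappa<1$. Then $\norm f_0=C_0=1$, while
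\[
 \log\frac{\norm f_\infty}{C_\infty}=\kappa\log2+\frac\kappa2\log\kappa-\frac{1+\kappa}2\log(1+\kappa).
\]
The right side is strictly convex in $\kappa$ and vanishes at $\kappa=0$ and $\kappa=1$, so it is negative. Thus \eqref{eq:baernstein} fails for $f$, and its distribution is not a mixture.

\subsection{Lee--Yang polynomials}

\begin{cor}
Let $P\in\C[z_1,\dots,z_d]$ be nonconstant, with no zeros in $\D^d$ or in $(\C\setminus\overline\D)^d$. Then the distribution of $|P|$ under the Haar probability measure of $\T^d$ is a mixture. In particular, $r\mapsto\norm P_{L^r(\T^d)}/C_r$ is nondecreasing on $(-1,\infty]$.
\end{cor}

\begin{proof}
For large $k$, the polynomial $P(z,z^k,\dots,z^{k^{d-1}})$ is nonconstant and has all its zeros on $\T$. Testing against characters shows that the law of $(z,z^k,\dots,z^{k^{d-1}})$ tends to Haar measure on $\T^d$. Theorem~\ref{thm:closure} gives the first assertion, and the second follows as in \eqref{eq:moments}.
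\end{proof}

\end{document}
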